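\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\F}{\mathbb F}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\sm}{\setminus}

\title{Connectivity of Facet Graphs by Direct Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note gives a short elementary proof of the theorem of Newman and Rabinovich that a simple
$d$-cycle, over any field, has a $(d+1)$-connected facet graph. The proof makes one extremal choice,
and then finds $d+1$ members of a separator by inspecting a single simplex. It uses no homology
groups, no collapses and no induction on the dimension. The companion theorems on hypertrees and
hypercuts, and the version in which edges are removed as well, also receive short proofs.
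\end{abstract}

\section{Introduction}
By Balinski's theorem~\cite{Bal}, applied to the dual polytope, the facets of a convex
$(d+1)$-polytope form a $(d+1)$-connected graph, two facets being adjacent when they meet in a
$(d-1)$-face. Convexity is not essential here. The analogue for simplicial pseudomanifolds goes back
to Klee~\cite{Kle}, and a topological proof was given by Bohman and Newman~\cite{BN}. There are
related theorems for Gorenstein subspace arrangements, by Benedetti and Varbaro~\cite{BV}, and for
uniquely balanced polyhedral complexes, by Lee~\cite{Lee}.

Newman and Rabinovich~\cite{NR} proved $(d+1)$-connectivity for every simple $d$-cycle over every
field. In this generality a $(d-1)$-face may lie in any number of facets. Their proof rests on a
vanishing lemma: a complex generated by at most $d$ simplices of dimension at most $d$ has no reduced
homology in dimension $d-1$. They establish it twice. The first proof builds a sequence of collapses
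inside each simplex, merges these sequences by induction, and follows cycles through the collapses.
The second is a double induction, on the dimension and on the number of simplices, with relative
homology. The shortest versions known to us either run this double induction through the
Mayer--Vietoris sequence, as Lee does for polyhedra, or quote the nerve theorem.

We bypass the vanishing lemma. We shrink the separator as far as possible, fix any one simplex
$\sigma$ that remains, and apply $\partial\partial=0$ at $d$ faces of $\sigma$. Each application
produces a new member of the separator, and this finishes the proof.

The starting point, restricting the cycle to one component and repairing it on the separator one
simplex at a time, is taken from~\cite{NR}. The closest precursor of our count is the proof of
Claim~3.1 there, where the connectivity of the complete graph $K_{d+1}$ is used to schedule collapses.
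Our $d$ faces correspond to one edge on each of $d$ internally disjoint paths in that graph. The
contribution of this note is the extremal choice, after which these $d$ faces are all one has to
examine.

Sections~\ref{sec:prelim} and~\ref{sec:tools} contain the definitions and one immediate consequence
of them. The main theorem is proved in Section~\ref{sec:cycles}. We then show that the facet graphs of
$d$-hypertrees and $d$-hypercuts are $d$-connected and $(n-d-1)$-connected, respectively. Both
results are due to~\cite{NR}. The last section treats the removal of vertices and edges together.
The results of~\cite{NR} on toughness, non-simple cocycles and cell complexes are not revisited.

\section{Preliminaries}\label{sec:prelim}
\subsection{Standard Notions}
Fix a field $\F$. A \emph{$k$-simplex} is a $(k+1)$-element subset of $[n]$; the empty set is the only
$(-1)$-simplex. We write $\sigma\sm v$ for $\sigma\sm\{v\}$. When $d$-simplices are under discussion,
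the $(d-1)$-simplices are called \emph{ridges}.

\medskip\noindent{\bf Chains:}
A \emph{$k$-chain} $X$ is a formal $\F$-linear combination of $k$-simplices. A simplex \emph{occurs} in
$X$ if its coefficient is nonzero, and $\supp(X)$ is the set of such simplices. The \emph{restriction}
of $X$ to a family $A$ keeps the coefficients of the members of $A$ and sets all others to zero. A
family $E$ of simplices \emph{covers} $X$ if each simplex occurring in $X$ is a subset of some member
of $E$.

\medskip\noindent{\bf Boundaries and Cycles:}
The boundary operator $\partial$ is linear and satisfies
\begin{equation}\label{eq:bd}
\partial\sigma=\sum_{v\in\sigma}\pm(\sigma\sm v),\qquad\qquad \partial\partial=0 .
\end{equation}
The usual sign is $(-1)^{i-1}$ for the $i$-th smallest element of $\sigma$, but nothing
beyond~\eqref{eq:bd} will be used. A chain $Z$ with $\partial Z=0$ is a \emph{cycle}. A nonzero cycle
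is \emph{simple} if its support does not properly contain the support of a nonzero cycle.

\medskip\noindent{\bf Hypertrees and Hypercuts:}
A \emph{$d$-hypertree} is a maximal family $T$ of $d$-simplices that supports no nonzero cycle. By
maximality, for every $d$-simplex $\sigma$ there is a chain $Y$ supported on $T$ with
$\partial Y=\partial\sigma$. The coboundary operator $\delta$ is the transpose of $\partial$, so
$\delta\sigma=\sum_{v\notin\sigma}\pm(\sigma\cup\{v\})$ and $\delta\delta=0$. A \emph{$d$-hypercut} is
a nonzero $d$-chain $H$ with $\delta H=0$ whose support is inclusion-minimal among such chains.

\subsection{Facet Graphs}
The \emph{facet graph} $G(S)$ of a family $S$ of $d$-simplices has vertex set $S$, and two distinct
members are adjacent if they share a ridge. For a chain $X$ we put $G(X)=G(\supp(X))$. A graph is
\emph{$k$-connected} if it has more than $k$ vertices and stays connected whenever fewer than $k$ of
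them are removed.

\section{Tools}\label{sec:tools}
The following familiar observation is the only tool.

\begin{claim}\label{cl:second}
Let $\sigma$ occur in a $k$-cycle $C$. Then every $(k-1)$-face of $\sigma$ lies in a second simplex
occurring in $C$. In particular, $|\supp(C)|\ge k+2$.
\end{claim}
\begin{proof}
A face lying in no second simplex would occur in $\partial C$. Different $(k-1)$-faces of $\sigma$
give different simplices, since the union of any two of them is $\sigma$.
\end{proof}

\section{Basic Results}
\subsection{Connectivity of Cycles}\label{sec:cycles}

\begin{theorem}[{\cite[Theorem 4.1]{NR}}]\label{thm:cycle}
For every $d\ge0$ and every simple $d$-cycle $Z$, the graph $G(Z)$ is $(d+1)$-connected.
\end{theorem}
\begin{proof}
By Claim~\ref{cl:second}, the graph has at least $d+2$ vertices. Let $D\subseteq\supp(Z)$, and suppose
that $\alpha$ and $\beta$ lie in different components of $G(Z)-D$. We show that $|D|\ge d+1$.

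Call a chain supported on $\supp(Z)$ \emph{splitting} if $\alpha$ occurs in it and $\beta$ does not.
Since $Z$ is simple, a splitting chain has nonzero boundary. The restriction of $Z$ to the component
of $\alpha$ is splitting, and $D$ covers its boundary. Indeed, if a ridge lies in no member of $D$,
then the component contains either all or none of the simplices of $Z$ through it, and in both cases
the ridge gets coefficient $0$.

Choose a splitting chain $X$ and a family $E\subseteq D$ covering $\partial X$, with $|E|$ as small as
possible. Then $E\ne\emptyset$. Fix $\sigma\in E$, and call a ridge of $\sigma$ \emph{private} if it
lies in no other member of $E$. For every $c\in\F$, the chain $X+c\sigma$ is splitting and $E$ covers
its boundary; so, by minimality, some private ridge occurs in that boundary. Take a private ridge
$\sigma\sm u$, choose $c$ so that it does not occur in the cycle $C=\partial(X+c\sigma)$, and take a
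private ridge $\sigma\sm v$ that does occur in $C$. Put $\eta=\sigma\sm\{u,v\}$.

Let $w$ be any of the $d$ elements of $\sigma\sm u$. Choose $x\in\{u,v\}$ so that exactly one of
$\sigma\sm w$ and $\sigma\sm x$ occurs in $C$. These are the only ridges of $\sigma$ containing
$\sigma\sm\{w,x\}$. By Claim~\ref{cl:second}, this face therefore lies in a ridge of $C$ not contained
in $\sigma$, and hence in a member $\sigma_w\neq\sigma$ of $E$. Since $\sigma\sm x$ is private,
$w\notin\sigma_w$. Thus
\[
\sigma_w\cap\eta=\eta\sm w .
\]
The $d$ sets on the right are distinct ($w=v$ gives $\eta$ itself). So $E$ has at least $d$ members
besides $\sigma$, and $|D|\ge|E|\ge d+1$.
\end{proof}

For $d=2$ the count can be seen in a single triangle $\sigma=\{u,v,w\}$. The $1$-cycle $C$ uses the
edge $uw$ but not the edge $vw$. It must therefore leave $\sigma$ at $w$, and also at $u$ or at $v$.
These two exits need two further triangles, because one triangle containing both would contain a
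private edge.

The bound is attained by the boundary of a $(d+1)$-simplex, whose facet graph is $K_{d+2}$.

\subsection{Connectivity of Hypertrees}
The proof in~\cite{NR} combines Theorem~\ref{thm:cycle} with a colouring of all $d$-simplices on $[n]$.
The one below is independent of Theorem~\ref{thm:cycle}, and finds a route around the removed
simplices directly.

Let $T$ be a $d$-hypertree, with $d\ge1$ and $n\ge d+2$. For $F\subseteq[n]$, let $T_F$ consist of the
members of $T$ that contain $F$. Every ridge occurs in some $\partial\sigma$, hence in the boundary of
a chain supported on $T$. Therefore $T_F\neq\emptyset$ whenever $|F|\le d$.

\begin{claim}\label{cl:star}
If $|F|\le d-1$, then $G(T_F)$ is connected.
\end{claim}
\begin{proof}
Let $A$ be a component of $G(T_F)$. Colour a ridge containing $F$ \emph{red} if it lies in a member of
$A$, and \emph{blue} otherwise. Every member of $T$ through a red ridge belongs to $A$, so it is enough
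to show that no ridge is blue.

Any two coloured ridges are linked by a sequence of exchanges of one element outside $F$. Hence, if a
blue ridge exists, there are a red $\tau$ and a blue $\tau'$ such that $\eta=\tau\cap\tau'$ has $d-1$
elements. Take $Y$ supported on $T$ with $\partial Y=\partial(\tau\cup\tau')$, and let $Y_A$ be its
restriction to $A$. The cycle $\partial Y_A$ agrees with $\partial Y$ on red ridges and vanishes on
blue ones. So $\tau$ is the only ridge through $\eta$ that occurs in it, contrary to
Claim~\ref{cl:second}.
\end{proof}

\begin{theorem}[{\cite[Theorem 4.2]{NR}}]
For $d\ge1$ and $n\ge d+2$, every $d$-hypertree $T$ on $[n]$ has a $d$-connected facet graph.
\end{theorem}
\begin{proof}
Since $n\ge d+2$, some $d$-simplex is missing from $T$. Adding it creates a nonzero cycle, so
$|T|\ge d+1$ by Claim~\ref{cl:second}.

Remove $\sigma_1,\dots,\sigma_m$ from $T$, where $m\le d-1$, and let $\alpha,\beta$ be two of the
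remaining simplices. Pick $a_i\in\alpha\sm\sigma_i$ and $b_i\in\beta\sm\sigma_i$, and set
\[
F_j=\{b_1,\dots,b_j,a_{j+1},\dots,a_m\},\qquad 0\le j\le m .
\]
Each $T_{F_j}$ avoids all the removed simplices, and is connected by Claim~\ref{cl:star}. Consecutive
ones have a common member, since $|F_{j-1}\cup F_j|\le d$. As $\alpha\in T_{F_0}$ and
$\beta\in T_{F_m}$, their union contains a path from $\alpha$ to $\beta$.
\end{proof}

\subsection{Connectivity of Hypercuts}
As in~\cite{NR}, we pass to complements. No computation of signs is needed, because
Theorem~\ref{thm:cycle} was proved for every operator satisfying~\eqref{eq:bd}.

\begin{theorem}[{\cite[Theorem 4.3]{NR}}]\label{thm:cut}
Every $d$-hypercut $H$ on $[n]$ has an $(n-d-1)$-connected facet graph.
\end{theorem}
\begin{proof}
The case $n=d+1$ is trivial, so let $n\ge d+2$. Replace each simplex by its complement in $[n]$. This
turns $\delta$ into an operator satisfying~\eqref{eq:bd}, and $H$ into a simple $(n-d-2)$-cycle of that
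operator. The facet graph does not change, since adjacency means that the symmetric difference has two
elements. Now apply Theorem~\ref{thm:cycle}.
\end{proof}

Examples in~\cite{NR} show that the bounds for hypertrees and hypercuts cannot be improved.

\section{Extensions and Refinements}
Remark~4.1 of~\cite{NR} strengthens Theorem~\ref{thm:cycle}: one may remove $r$ vertices together with
all the edges arising from $q$ ridges, provided $r+q\le d$. This is contained in the next statement.

\begin{theorem}\label{thm:mixed}
Let $Z$ be a simple $d$-cycle, and let $D$ consist of at most $d$ simplices, each of which is a ridge or
a member of $\supp(Z)$. Remove from $G(Z)$ the vertices belonging to $D$, and every edge whose ridge lies
in a member of $D$. The resulting graph is connected.
\end{theorem}
\begin{proof}
Suppose that $\alpha$ and $\beta$ lie in different components. The simplices of $Z$ through a ridge
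lying in no member of $D$ still form a clique. So we may choose $X$, $E$ and $\sigma\in E$ as in the
proof of Theorem~\ref{thm:cycle}. If $\sigma$ is a $d$-simplex, the count given there shows that
$|E|\ge d+1$, as it does not use the dimensions of the other members of $E$.

If $\sigma$ is a ridge, then by minimality it occurs in $\partial X$ and lies in no other member of
$E$. For each of the $d$ elements $w\in\sigma$, Claim~\ref{cl:second} puts $\sigma\sm w$ in a second
ridge of $\partial X$, and hence in a member $\sigma_w\ne\sigma$ of $E$. Since
$\sigma_w\cap\sigma=\sigma\sm w$, these members are distinct, and again $|E|\ge d+1$. Both cases
contradict $|D|\le d$.
\end{proof}

\begin{remark}
The only equation solved in the proof of Theorem~\ref{thm:cycle} has the form $a\pm c=0$. Hence
Theorems~\ref{thm:cycle}, \ref{thm:cut} and~\ref{thm:mixed} hold, with the same proofs, for coefficients
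in any Abelian group. The possibility of such an extension is mentioned in~\cite{NR}.
\end{remark}

\end{document}
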